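\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Dg}{\mathcal{D}\gamma}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\ric}{\mathrm{ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tk}{\tilde k}
\newcommand{\bs}{\bar\sigma}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title{Sharp error bounds for path integrals on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J35, 58J65, 47D06}
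\keywords{path integral, geodesic polygon, heat kernel, generalized Laplace
operator, rate of convergence, bounded geometry}

\begin{abstract}
The heat kernel of a self-adjoint generalized Laplace operator on a closed
Riemannian manifold is a limit of integrals over spaces of geodesic polygons.
We determine the size of the error. Relative to a scalar comparison kernel it
is controlled by the sum of the squared time steps. The bound holds for all
partitions, all times and all pairs of points, on every manifold of bounded
geometry. We compute the leading error term and show that the bound is optimal.
We also prove convergence under lower bounds on the Ricci curvature and the
potential and, for the measure defined by normal coordinates, on every complete
manifold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $H=\nabla^*\nabla+V$ be a Laplace type operator on a vector bundle over a
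Riemannian manifold $M$. Following Feynman, one likes to think of the
fundamental solution $k_t(x,y)$ of the heat equation
\[
\frac{\partial U}{\partial t}+HU=0
\]
as a sum over the paths $\gamma$ that run from $x$ to $y$ in time $t$. For
scalar $V$ this reads
\begin{equation}\label{eq:formal}
k_t(x,y)=\frac1Z\int
\exp\Big(-\frac12\mathrm{E}(\gamma)+\int_0^t\Big(\frac13\scal-V\Big)(\gamma(s))\,ds\Big)
\,\tau(\gamma)_t^0\,\Dg ,
\end{equation}
with $\mathrm{E}$ the energy and $\tau$ parallel transport. The right hand side
is only a symbol. It becomes an honest integral $k_\T(x,y)$ once we choose time
steps $\T=(t_1,\dots,t_r)$ with sum $t$ and admit only the geodesic polygons
with these time steps.

On closed manifolds the convergence of this scheme is well understood. Andersson
and Driver \cite{AD} treated the scalar case. B\"ar and Pf\"affle
\cite[Thm.~3.5]{BP} showed for general self-adjoint $H$ that the integral
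operators with kernels $k_\T$ converge strongly to $e^{-tH}$ as the mesh $|\T|$
tends to zero. They also found special sequences of partitions along which the
kernels converge. Convergence of the kernels along arbitrary sequences is due to
B\"ar \cite{Ba} and Ludewig \cite{L1}, see \cite[Sec.~4]{L4}. Related
approximations appear in \cite{FS,SS}.

Less is known about the error. The closest result is Ludewig's
\cite[Thm.~1.2]{L2}. He inserts the heat coefficients $\Phi_0,\dots,\Phi_\nu$
of $H$ into the integrand and obtains a relative error $\OO(t|\T|^\nu)$ on
closed manifolds, for bounded $t$ and small $|\T|/t$. For the integrand in
(\ref{eq:formal}) the comparison principle behind such estimates
\cite[Sec.~4]{L4} gives no decay, since a single step of duration $h$ differs
from the heat kernel by a relative amount of order $h+d(x,y)^2$. The lack of an
error bound which is uniform for small $t$ is pointed out in \cite[Sec.~3]{L3},
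where it forces the use of corrected integrands. To our knowledge the order of
convergence of $k_\T$ itself has not been determined before.

Our main result, Theorem~\ref{thm:main}, settles this. For scalar operators it
says that
\begin{equation}\label{eq:intro}
\Big|\frac{k_\T(x,y)}{k_t(x,y)}-1\Big|\le e^{C\eta}-1,
\qquad
\eta=\Big(1+\frac1t+\frac{d(x,y)^2}{t^2}\Big)\sum_{j=1}^r t_j^2 .
\end{equation}
One constant $C$ serves for all partitions, all times and all points, cut points
included. Compactness is weakened to bounded geometry. For systems the error is
measured against the Hess-Schrader-Uhlenbrock comparison kernel. As a consequence
the strong convergence in \cite{BP} improves to convergence in operator norm on
every $L^p$, at the rate $|\T|$.

The estimate is optimal. In Theorem~\ref{thm:leading} we find the leading error
term on closed manifolds. It is given by an explicit operator of second order and
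shows that the error has exact order $\sum t_j^2$ for \emph{every} fine
partition, unless this operator vanishes. For scalar $H$ the only exceptions are
flat manifolds with constant potential. The three-dimensional space forms show
that all three summands in $\eta$, and the exponential, are needed.

If one does not ask for a rate, bounded geometry can be dropped. By
Theorem~\ref{thm:complete} the kernels converge whenever the Ricci curvature and
$V-\frac13\scal$ are bounded below. Without either bound the integrals can
diverge. For the second measure considered in \cite{AD,BP} we obtain the
solutions of the heat equation on every complete manifold. Earlier work on
noncompact manifolds includes \cite{MMRS} on scalar Feller semigroups in bounded
geometry and \cite{Wu} on the approximation of Wiener measure under stochastic
completeness.

The proof exploits a cancellation. Applied to a smooth section, one step commits
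an error of order $h^2$, at the price of two derivatives. A telescoping identity
of second order lets these derivatives always fall on true heat kernels.
Telescoping, and moving derivatives to the longer part of the time interval, are
familiar from the Euler scheme \cite{TT,BT}. The domination of approximate
kernels by scalar heat kernels goes back to \cite{Ba,L1}, and the Gaussian
estimate in the appendix iterates an integration by parts from \cite{BP}.

\section{Heat kernel estimates}\label{sec:heat}

This section fixes the notation and derives the estimates we need from standard
results.

\textbf{General assumption.}
$M$ is a connected complete Riemannian manifold of dimension $m$ without
boundary. $E\to M$ is a Riemannian or Hermitian vector bundle with a metric
connection $\nabla$, and $V$ is a smooth field of symmetric endomorphisms which is
bounded below. Then $H=\nabla^*\nabla+V$ is essentially self-adjoint on
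$C_c^\infty(M,E)$, see \cite{BMS}. The operator $P_t=e^{-tH}$ has a smooth kernel
$k_t$. We write $p_t$ for the heat kernel of the Laplace-Beltrami operator
$\Delta\ge0$. If $v\le V$ is a smooth real function, bounded below, and $\tk_t$ is
the heat kernel of $\Delta+v$, then by \cite{HSU} and \cite[Ch.~VII]{Gu}
\begin{equation}\label{eq:HSU}
|k_t(x,y)|\le\tk_t(x,y).
\end{equation}

\begin{dfn}
We say that $H$ has \emph{bounded geometry} if $M$ has positive injectivity
radius and the curvature $\Rm$ of $M$, the curvature $F$ of $\nabla$ and the
potential $V$ are bounded together with all their covariant derivatives.
\end{dfn}

This is automatic if $M$ is closed. In bounded geometry there is an $r_0>0$ with
the following property \cite{Ei}. In normal coordinates on any ball of radius
$2r_0$, with $E$ trivialized by radial parallel transport, the metric, its
inverse and the connection coefficients have uniformly bounded derivatives of all
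orders. In this situation we always take $v$ bounded with all its derivatives,
for instance $v=\inf V$. Then $e^{-Ct}p_t\le\tk_t\le e^{Ct}p_t$.

Constants $C,c>0$ may change from line to line. They depend on $M$, $H$, $v$
and, in statements about times $\le T$, on $T$. They never depend on points,
times or partitions. The composition of kernels is written $*$, and a heat kernel
at time $0$ is to be omitted from a composition. We abbreviate $d=d(x,y)$ and put
\[
g_t(x,y):=(4\pi t)^{-m/2}e^{-d^2/4t},\qquad
\theta_t(x,y):=1+\frac1t+\frac{d^2}{t^2}.
\]
For $y$ outside the cut locus of $x$, let $\mu(x,y)=\mu(y,x)$ be the Jacobian of
$\exp_x$ at $\exp_x^{-1}(y)$.

If the Ricci curvature is bounded below, then for some $K_1>0$ and all $0<s\le t$
\begin{align}
p_t&\ge g_t\,e^{-K_1(t+d^2)},\label{eq:low1}\\
p_t&\ge t^{-m/2}\,e^{-d^2/3t-C(1+t)},\label{eq:low2}\\
p_s&\le (t/s)^m\,e^{C(t-s)}\,p_t .\label{eq:harnack}
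\end{align}
For (\ref{eq:low1}) see \cite{LX}. The bound (\ref{eq:low2}) follows by
comparison with hyperbolic space \cite{CY,DM}, and (\ref{eq:harnack}) is a case
of the Harnack inequality of Li and Yau \cite{LY}. In bounded geometry \cite{LY}
and Bishop's volume bound also give, for $t\le T$ and fixed $c>0$,
\begin{equation}\label{eq:up}
p_t\le Ct^{-m/2}e^{-d^2/5t},\qquad \int_Mt^{-m/2}e^{-c\,d^2/t}\,dy\le C .
\end{equation}
Combining this with (\ref{eq:low2}) we get, with $c_0:=1/90$,
\begin{equation}\label{eq:double}
e^{c_0d^2}\,\tk_s\le C\,\tk_{2s}\qquad\text{for }1\le s\le3 .
\end{equation}

\begin{lem}\label{lem:dom}
Let the Ricci curvature be bounded below. There is a $\kappa>0$ such that for
all $h>0$
\[
g_h\le e^{Ch'}p_{h'},\qquad\text{where }h':=h+\kappa h^2 .
\]
\end{lem}

\begin{proof}
Take $\kappa=8K_1$. If $\kappa h\le1$, then $\frac1{4h}-\frac1{4h'}\ge K_1$.
Hence $g_h\le(1+\kappa h)^{m/2}g_{h'}e^{-K_1d^2}$ and (\ref{eq:low1}) applies.
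If $\kappa h\ge1$, then $h'\ge2h$ and $1\le\kappa h'$, and (\ref{eq:low2})
applies.
\end{proof}

For the rest of the section $H$ has bounded geometry.

\begin{lem}\label{lem:deriv}
For $t\le T$ and $x,y,z\in M$ with $\varrho:=d(x,z)$ we have
\begin{align}
p_t(z,y)&\le p_t(x,y)\exp\big(C_1\varrho\sqrt{\theta_t(x,y)}+C_1\varrho^2/t\big),
\label{eq:osc}\\
|\nabla_x^lk_t(x,y)|&\le C\,\theta_t(x,y)\,p_t(x,y),\qquad l=0,1,2.\label{eq:deriv}
\end{align}
\end{lem}

\begin{proof}
If $\ric\ge-K$, a solution $0<f\le a$ of the scalar heat equation on
$[0,s]\times M$ satisfies $s|\nabla\log f|^2\le(1+2Ks)\log(a/f)$ at time $s$.
This is Hamilton's estimate \cite{Ha} in the form of \cite{Ko}. We apply it to
$f=p_{t/2+\,\cdot\,}(\cdot,y)$ with $s=t/2$ and $a=Ct^{-m/2}$. With
(\ref{eq:low2}) it gives $|\nabla_x\log p_t|^2\le C\theta_t$. Integration along a
shortest geodesic from $x$ to $z$ yields (\ref{eq:osc}).

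Put $\rho:=\min(r_0,\frac12)\,\theta_t(x,y)^{-1/2}$, so that $\rho^2\le t/4$. For
$d(x,z)\le\rho$ and $t-\rho^2\le s\le t$, the estimates (\ref{eq:HSU}),
(\ref{eq:harnack}) and (\ref{eq:osc}) give
\[
|k_s(z,y)|\le Cp_s(z,y)\le Cp_t(z,y)\le Cp_t(x,y).
\]
On this cylinder $(s,z)\mapsto k_s(z,y)$ solves a uniformly parabolic system with
scalar principal part and uniformly smooth coefficients. The interior estimates
yield $|\nabla^l_xk_t(x,y)|\le C\rho^{-l}p_t(x,y)$. Since $\theta_t\ge1$, this
implies (\ref{eq:deriv}).
\end{proof}

\begin{lem}\label{lem:shift}
For all $0<t\le t^*$ we have $\tk_{t^*}\le\tk_t\exp\big(C(t^*-t)\theta_t\big)$.
In particular, this holds for $p_t$.
\end{lem}

\begin{proof}
As $\theta_t$ decreases in $t$, it suffices to show
$\partial_t\tk_t\le C\theta_t\tk_t$. For $t\le2$ this is (\ref{eq:deriv}) for the
operator $\Delta+v$. Otherwise write $t=ns$ with $n\in\mathbb N$ and $1\le s\le2$.
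Put $z_0=x$, $z_n=y$ and $d_\nu=d(z_{\nu-1},z_\nu)$. Let $\Exp$ be the expectation
for the probability density $\prod_\nu\tk_s(z_{\nu-1},z_\nu)/\tk_t(x,y)$ on
$M^{n-1}$. Differentiating $\tk_{ns}=\tk_s*\dots*\tk_s$ in $s$ gives
\[
\partial_t\log\tk_t\le C\Big(1+\frac1n\,\Exp\sum_\nu d_\nu^2\Big).
\]
By Jensen's inequality, (\ref{eq:double}), (\ref{eq:low2}) and the bound
$\tk_{2t}\le e^{Ct}$,
\[
c_0\,\Exp\sum_\nu d_\nu^2\le\log\Exp\exp\Big(c_0\sum_\nu d_\nu^2\Big)
\le\log\frac{C^n\,\tk_{2t}}{\tk_t}\le C\Big(t+\frac{d^2}t\Big).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:moment}
Let $a>0$, $b\ge0$, $t=a+b\le T$ and $l\in\{1,2\}$. Then
\begin{align}
\int_Md(x,z)^{2l}\,p_a(x,z)\,p_b(z,y)\,dz&\le
C\Big(a+\frac{a^2d^2}{t^2}\Big)^lp_t(x,y),\label{eq:mom1}\\
\int_M\theta_a(x,z)^l\,p_a(x,z)\,p_b(z,y)\,dz&\le
C\Big(\frac1a+\frac{d^2}{t^2}\Big)^lp_t(x,y).\label{eq:mom2}
\end{align}
\end{lem}

\begin{proof}
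The second estimate follows from the first, which is trivial for $b=0$. Put
$\varrho=d(x,z)$ and $\ell^2=a+a^2d^2/t^2$. Fix $c\le\frac12$ with
$C_1c\le\frac1{24}$, and $\Gamma\ge\max(2/c,\,24C_1\sqrt{1+T})$. The region
$\varrho\le\Gamma\ell$ contributes at most $(\Gamma\ell)^{2l}p_t$. By
(\ref{eq:up}) we have $\varrho^{2l}p_a\le C\ell^{2l}a^{-m/2}e^{-\varrho^2/6a}$.
So it remains to prove
\[
I:=\int_{\varrho>\Gamma\ell}a^{-m/2}e^{-\varrho^2/6a}\,p_b(z,y)\,dz\le Cp_t(x,y).
\]
Let $a\le ct$. Since $a^2\theta_t(x,y)\le(1+T)\ell^2$, the exponent in
(\ref{eq:osc}) is at most $\varrho^2/12a$ on the domain of integration. Hence
$p_b(z,y)\le Cp_t(z,y)\le Cp_t(x,y)e^{\varrho^2/12a}$ and (\ref{eq:up}) gives the
claim. If $a>ct$, then $\ell\ge cd$ and so $\varrho^2/6a\ge d^2/3t$. As
$\int p_b(z,y)\,dz\le1$ we get $I\le(ct)^{-m/2}e^{-d^2/3t}\le Cp_t(x,y)$.
\end{proof}

\section{The main theorem}

We use the setup of \cite{BP}.

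\begin{dfn}
A \emph{partition} is a tuple $\T=(t_1,\dots,t_r)$ of positive numbers. It has
\emph{length} $t=t_1+\dots+t_r$ and \emph{mesh} $|\T|=\max_jt_j$. We put
\[
\sigma_j:=t_1+\dots+t_j,\qquad Q(\T):=t_1^2+\dots+t_r^2 .
\]
\end{dfn}

Observe that $t^2/r\le Q(\T)\le t|\T|$. Let $\mathfrak P_x^y(M,\T)$ consist of the
curves $\gamma:[0,t]\to M$ from $x$ to $y$ which are shortest geodesics on each
$[\sigma_{j-1},\sigma_j]$, with consecutive vertices not being cut points of each
other. The inner vertices identify this space with a subset of $M^{r-1}$, and
$\Dg$ is the product volume measure. With
$\mathrm{E}(\gamma)=\frac12\int|\dot\gamma|^2$, with $Z=\prod_j(4\pi t_j)^{m/2}$
and with $\tau_s^{s'}:E_{\gamma(s)}\to E_{\gamma(s')}$ denoting parallel
transport, the path integral is
\begin{multline*}
k_\T(x,y):=\frac1Z\int_{\mathfrak P_x^y(M,\T)}
\exp\Big(-\frac12\mathrm{E}(\gamma)+\frac13\int_0^t\scal(\gamma(s))\,ds\Big)\,
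\tau_t^0\,\times\\
\times\prod_{j=1}^r\exp\Big(-\int_{\sigma_{j-1}}^{\sigma_j}
\tau_s^t\,V(\gamma(s))\,\tau_t^s\,ds\Big)\,\Dg .
\end{multline*}
We write $W_\T$ for the operator with kernel $k_\T$. So $W_\T u(x)$ is the path
integral with free end point from \cite[Thm.~3.5]{BP}.

\begin{thm}\label{thm:main}
Let $H=\nabla^*\nabla+V$ have bounded geometry, for instance let $M$ be closed.
Let $v\le V$ be a real function which is bounded with all its derivatives, and let
$\tk_t$ be the heat kernel of $\Delta+v$.

Then there is a constant $C$ such that for all $t>0$, all partitions $\T$ of
length $t$ and all $x,y\in M$
\[
|k_\T(x,y)-k_t(x,y)|\le\big(e^{C\eta}-1\big)\,\tk_t(x,y),
\qquad\eta:=\Big(1+\frac1t+\frac{d(x,y)^2}{t^2}\Big)\,Q(\T).
\]
\end{thm}

The proof occupies Section~\ref{sec:proof}. For $H=\Delta+V$ the choice $v=V$
gives (\ref{eq:intro}). For $r$ equal steps we have $\eta=(t^2+t+d^2)/r$. On a
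closed manifold the convergence of $(k_\T-k_t)/\tk_t$ to zero as $r\to\infty$ is
therefore uniform in $(t,x,y)\in(0,T]\times M\times M$.

\begin{cor}\label{cor:norm}
Let $H$ have bounded geometry. For all partitions of length $t\le T$ and all
$1\le p\le\infty$ we have
\[
|k_\T-k_t|\le C\,\frac{Q(\T)}t\,t^{-m/2}e^{-c\,d^2/t},\qquad
\|W_\T-e^{-tH}\|_{L^p\to L^p}\le C\,\frac{Q(\T)}t\le C|\T| .
\]
\end{cor}

\begin{proof}
Put $q=Q(\T)/t\le T$, so that $\eta\le q(1+T+d^2/t)$. If $q$ is below a suitable
constant, then $e^{C\eta}-1\le Cq\,e^{d^2/10t}$ and the first estimate follows
from (\ref{eq:up}). Otherwise we bound $k_\T$ and $k_t$ separately, using
(\ref{eq:dom}) below and (\ref{eq:up}). The Schur test gives the second estimate.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $w_h$ be the kernel belonging to the partition $(h)$, and $W_h$ its operator.
It vanishes on pairs of cut points. For all other pairs
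\[
w_h(x,y)=g_h(x,y)\,\tau_h^0\,\exp\int_0^h\tau_s^h\,B(\gamma(s))\,\tau_h^s\,ds,
\qquad B:=\tfrac13\scal-V,
\]
where $\gamma:[0,h]\to M$ is the shortest geodesic from $x$ to $y$. The $j$-th
edge of a polygon contributes $d(x_{j-1},x_j)^2/4t_j$ to
$\frac12\mathrm{E}(\gamma)$, where the $x_j$ are the vertices. Therefore
$k_\T=w_{t_1}*\dots*w_{t_r}$. As $B$ is symmetric and bounded above,
Lemma~\ref{lem:dom} yields
\begin{gather}
w_h(x,y)^*=w_h(y,x),\label{eq:sym}\\
|w_h|\le e^{Ch'}p_{h'},\qquad |k_\T|\le e^{Ct'}p_{t'},\qquad
t':=t+\kappa Q(\T).\label{eq:dom}
\end{gather}
Until Section~\ref{sec:concl} all times are bounded by a fixed $T$. In particular,
$h\le h'\le Ch$.

\subsection{The defect of a single step}
Choose a smooth function $\chi:[0,\infty)\to[0,1]$ with support in $[0,r_0)$ which
equals $1$ near $0$. Let $\bar W_s$ be the operator with kernel
$\bar w_s:=\chi(d)\,w_s$. For a smooth section $u$ we put
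\[
G_su:=\frac{\partial}{\partial s}\bar W_su+\bar W_sHu .
\]

\begin{lem}\label{lem:defect}
For $0<s\le T$ we have the two estimates
\begin{align}
|G_su(x)|&\le C\int_M\Big(1+\frac{d(x,z)^2}s\Big)\,p_s(x,z)\,|u(z)|\,dz,
\label{eq:G0}\\
|G_su(x)|&\le Cs\int_Mp_s(x,z)\,\big(|u|+|\nabla u|+|\nabla^2u|\big)(z)\,dz .
\label{eq:G2}
\end{align}
\end{lem}

\begin{proof}
Fix $x$ and a unit vector $\zeta\in E_x$. The section
$\psi_s:=\bar w_s(\cdot,x)\zeta$ is smooth with compact support. By (\ref{eq:sym}),
\[
\langle G_su(x),\zeta\rangle=\big(u,(\partial_s+H)\psi_s\big)_{L^2}.
\]
In normal coordinates $\xi$ about $x$ and in the radial trivialization,
\[
\psi_s=g_s\,\chi\,e^{sA}\zeta,\qquad A(\xi):=\int_0^1B(\lambda\xi)\,d\lambda .
\]
For any time dependent section $f$ one has the identity
\[
(\partial_s+H)(g_sf)=g_s\,(\partial_s+H+s^{-1}N)f,\qquad
N:=\sum_i\xi_i\partial_i+\frac12\sum_i\xi_i\,\partial_i\log\mu ,
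\]
see \cite[Sec.~2.5]{BGV}. Expanding $e^{sA}$ we obtain
\begin{gather*}
(\partial_s+H)\psi_s=g_s\,\big(s^{-1}f_0+f_1+sf_{2,s}\big)\zeta,\\
f_0=N\chi,\qquad f_1\zeta=\chi A\zeta+H(\chi\zeta)+N(\chi A\zeta).
\end{gather*}
The coefficients $f_0,f_1,f_{2,s}$ are supported in $\{|\xi|\le r_0\}$ and are
bounded with all their derivatives, uniformly in $x$ and $s$. We have
$\mu=1-\frac16\ric_x(\xi,\xi)+\OO(|\xi|^3)$. Moreover $\nabla^*\nabla\zeta=0$ at
$\xi=0$, since $\zeta$ is parallel along the geodesics through $x$. Thus
\begin{equation}\label{eq:f0f1}
f_0(\xi)=-\tfrac16\ric_x(\xi,\xi)+\OO(|\xi|^3),\qquad
f_1(0)=B(x)+V(x)=\tfrac13\scal(x).
\end{equation}
By (\ref{eq:low1}) we have $g_s\le Cp_s$ on the coordinate ball, so
$|f_0|\le C|\xi|^2$ implies (\ref{eq:G0}). Furthermore (\ref{eq:f0f1}) shows that
$\sum_i\partial_i^2f_0(0)+f_1(0)=0$. Lemma~\ref{lem:gauss}, applied to
$f_0^*,f_1^*$ and the section $\mu u$, now gives (\ref{eq:G2}).
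\end{proof}

\subsection{A single step followed by the heat flow}

\begin{lem}\label{lem:key}
Let $h>0$, $b\ge0$ and $a:=h+b\le T$. Then
\[
|w_h*k_b-k_a|\le Ch^2\,\theta_a\,p_{h'+b},\qquad
|k_b*w_h-k_a|\le Ch^2\,\theta_a\,p_{h'+b}.
\]
\end{lem}

\begin{proof}
The second estimate is the adjoint of the first. The function
$s\mapsto(\bar w_s*k_{a-s})(x,y)$ is smooth on $(0,h)$. It tends to $k_a(x,y)$ as
$s\to0$ and to $(\bar w_h*k_b)(x,y)$ as $s\to h$. Hence
\[
(\bar w_h*k_b-k_a)(x,y)=\int_0^hG_s\big(k_{a-s}(\cdot,y)\big)(x)\,ds .
\]
If $b\ge h$, then $a-s\ge a/2$. We use (\ref{eq:G2}), (\ref{eq:deriv}), and
(\ref{eq:mom2}) with $x$ and $y$ interchanged. This bounds the integrand by
\[
Cs\int_Mp_s(x,z)\,\theta_{a-s}(z,y)\,p_{a-s}(z,y)\,dz\le Cs\,\theta_a\,p_a .
\]
If $b<h$, we use (\ref{eq:G0}) and (\ref{eq:mom1}) instead and bound the
integrand by $C(1+sd^2/a^2)\,p_a$. Here $h\le2h^2/a$. In both cases
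\[
|\bar w_h*k_b-k_a|\le Ch^2\,\theta_a\,p_a\le Ch^2\,\theta_a\,p_{h'+b},
\]
the last inequality being (\ref{eq:harnack}).

It remains to remove the cut-off. Since
$1-\chi(\varrho)\le C\min(\varrho^2,\varrho^4)$, the estimates (\ref{eq:dom}) and
(\ref{eq:mom1}) give
\[
|(w_h-\bar w_h)*k_b|\le C\min(\ell^2,\ell^4)\,p_{h'+b},\qquad
\ell^2:=h+h^2d^2/a^2 .
\]
If $h^2d^2/a^2\ge h$, then $\ell^2\le2h^2d^2/a^2$. Otherwise $\ell^4\le4h^2$. So
the minimum is at most $4h^2\theta_a$.
\end{proof}

\subsection{Bounded times}

\begin{lem}\label{lem:short}
Theorem~\ref{thm:main} holds for partitions of length $t\le T$, with a constant
depending on $T$.
\end{lem}

\begin{proof}
Write $Q=Q(\T)$, $D_j=W_{t_j}-P_{t_j}$ and $\bs_j=t_j+\dots+t_r$. Telescoping
gives $W_\T-P_t=\sum_jW_{t_1}\cdots W_{t_{j-1}}D_jP_{t-\sigma_j}$. We telescope
$W_{t_1}\cdots W_{t_{j-1}}$ once more, now with the heat operators on the left.
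The result is
\begin{equation}\label{eq:tele}
W_\T-P_t=\sum_jP_{\sigma_{j-1}}D_jP_{t-\sigma_j}
+\sum_{i<j}\big(P_{\sigma_{i-1}}D_i\big)\,W_{t_{i+1}}\cdots W_{t_{j-1}}\,
\big(D_jP_{t-\sigma_j}\big).
\end{equation}
By (\ref{eq:dom}) all integrals converge absolutely and (\ref{eq:tele}) holds
pointwise for the kernels. Put $\alpha_i=\sigma_{i-1}+t_i'$ and
$\beta_j=t_j'+t-\sigma_j$. Then $\sigma_i\le\alpha_i\le C\sigma_i$ and
$\bs_j\le\beta_j\le C\bs_j$. By Lemma~\ref{lem:key} the kernels of
$P_{\sigma_{i-1}}D_i$ and $D_jP_{t-\sigma_j}$ are bounded by
\begin{equation}\label{eq:ends}
Ct_i^2\,\theta_{\alpha_i}\,p_{\alpha_i}\qquad\text{and}\qquad
Ct_j^2\,\theta_{\beta_j}\,p_{\beta_j}
\end{equation}
respectively. The remaining factors in (\ref{eq:tele}) are bounded by means of
(\ref{eq:HSU}) and (\ref{eq:dom}). In every term the times of the resulting scalar
heat kernels add up to some $t^*\in[t,t+\kappa Q]$, and
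$p_{t^*}\le e^{C\eta}p_t$ by Lemma~\ref{lem:shift}.

Consider the $j$-th term of the first sum. At least one of $\sigma_j$ and $\bs_j$
is $\ge t/2$. We group $D_j$ with the heat operator on that side and apply
(\ref{eq:ends}) and (\ref{eq:mom2}). This bounds the kernel of the term by
$Ct_j^2\theta_tp_{t^*}$. The first sum is thus at most $C\eta\,e^{C\eta}p_t$.

In the second sum we use both bounds in (\ref{eq:ends}), the Cauchy-Schwarz
inequality, and (\ref{eq:mom2}) with $l=2$. The kernel of the term $(i,j)$ is then
at most
\[
C\,t_i^2\Big(\frac1{\sigma_i}+\frac{d^2}{t^2}\Big)\,
t_j^2\Big(\frac1{\bs_j}+\frac{d^2}{t^2}\Big)\,p_{t^*}.
\]
We claim that $\sum_it_i^2/\sigma_i\le2\sqrt Q$. The indices with
$\sigma_i\le\sqrt Q$ contribute at most the sum of their $t_i$, which is at most
$\sqrt Q$. The others contribute at most $Q/\sqrt Q$. In the same way
$\sum_jt_j^2/\bs_j\le2\sqrt Q$. Since $Q\le\eta$, the second sum is at most
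\[
C\big(2\sqrt Q+Qd^2/t^2\big)^2e^{C\eta}p_t\le C(\eta+\eta^2)\,e^{C\eta}p_t .
\]
Finally $p_t\le C\tk_t$, and $C(\eta+\eta^2)e^{C\eta}\le e^{C'\eta}-1$ for a larger
constant $C'$.
\end{proof}

\subsection{Conclusion of proof}\label{sec:concl}
Let $C_2$ be the constant of Lemma~\ref{lem:short} for $T=3$, and let $t>3$. We cut
$\T$ into consecutive blocks $\T_1,\dots,\T_n$. A block is closed as soon as its
length reaches $1$, and a shorter remainder is added to the last block. The
lengths $s_\nu$ then satisfy $1\le s_\nu\le2+|\T_\nu|$. Put $Q_\nu=Q(\T_\nu)$ and
$q_0=\min(1,c_0/C_2)$.

We call $\T_\nu$ \emph{fine} if $Q_\nu\le q_0$. In that case $s_\nu\le3$ and
\begin{equation}\label{eq:fine}
|k_{\T_\nu}-k_{s_\nu}|\le\big(e^{\lambda_\nu(2+d^2)}-1\big)\tk_{s_\nu},\qquad
\lambda_\nu:=C_2Q_\nu\in[0,c_0],
\end{equation}
and we put $\tilde s_\nu=s_\nu$. For any other block we have $s_\nu\le CQ_\nu$, so
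(\ref{eq:dom}) gives
\begin{equation}\label{eq:coarse}
|k_{\T_\nu}|\le e^{CQ_\nu}\,\tk_{\tilde s_\nu},\qquad
\tilde s_\nu:=s_\nu+\kappa Q_\nu .
\end{equation}
Put $\tilde t=\sum\tilde s_\nu\in[t,t+\kappa Q(\T)]$. Let $\Exp$ refer to the
probability density
$\prod_\nu\tk_{\tilde s_\nu}(z_{\nu-1},z_\nu)/\tk_{\tilde t}(x,y)$, with $z_\nu$
and $d_\nu$ as in the proof of Lemma~\ref{lem:shift}. We claim that for all choices
of $\lambda_\nu\in[0,c_0]$
\begin{equation}\label{eq:cube}
\log\Exp\exp\Big(\sum_{\nu\text{ fine}}\lambda_\nu d_\nu^2\Big)
\le C\,\theta_t(x,y)\sum_{\nu\text{ fine}}\lambda_\nu .
\end{equation}
The left hand side is convex in $(\lambda_\nu)$ and the right hand side is linear.
So it is enough to check the vertices of the cube. Let $\lambda_\nu=c_0$ for
$\nu$ in a set $I$ and $\lambda_\nu=0$ otherwise. By (\ref{eq:double}) and
Lemma~\ref{lem:shift} the expectation is at most
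\[
C^{|I|}\,\frac{\tk_{\tilde t+\sum_{\nu\in I}s_\nu}(x,y)}{\tk_{\tilde t}(x,y)}
\le\exp\big(C|I|\,\theta_t(x,y)\big).
\]
This proves (\ref{eq:cube}).

If all blocks are fine, we write
$k_{\T_\nu}=k_{s_\nu}+(k_{\T_\nu}-k_{s_\nu})$ and multiply out. By
(\ref{eq:HSU}), (\ref{eq:fine}) and (\ref{eq:cube}),
\[
|k_\T-k_t|\le\Big(\Exp\exp\Big(\sum_\nu\lambda_\nu(2+d_\nu^2)\Big)-1\Big)\tk_t
\le(e^{C\eta}-1)\,\tk_t .
\]
If some block is not fine, then (\ref{eq:fine}), (\ref{eq:coarse}),
(\ref{eq:cube}) and Lemma~\ref{lem:shift} give
$|k_\T|\le e^{C\eta}\tk_{\tilde t}\le e^{C'\eta}\tk_t$. In this case
$\eta\ge q_0$, so $e^{C'\eta}+1\le e^{C''\eta}-1$. Theorem~\ref{thm:main} is
proved.\hfill$\Box$

\section{Other measures}\label{sec:other}

In \cite[Thm.~5.2]{BP} a part of the scalar curvature term is traded for a change
of the measure. For $\Lambda\in\R$ the single step becomes
\[
w_h^\Lambda:=\chi(d)\,\mu^{\frac{\Lambda-1}2}\,g_h\,\tau_h^0\,
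\exp\int_0^h\tau_s^h\Big(\frac{\Lambda+1}6\scal-V\Big)(\gamma(s))\,\tau_h^s\,ds .
\]

\begin{thm}\label{thm:Lambda}
For every $\Lambda\in\R$, Theorem~\ref{thm:main} and Corollary~\ref{cor:norm}
remain true with $w^\Lambda_{t_1}*\dots*w^\Lambda_{t_r}$ in place of $k_\T$.
\end{thm}

\begin{proof}
The kernel entered only through (\ref{eq:sym}), (\ref{eq:dom}) and
Lemma~\ref{lem:defect}, where we now take $\bar w_s=w_s^\Lambda$. The symmetry of
$\mu$ gives (\ref{eq:sym}). The factor $\chi\mu^{(\Lambda-1)/2}$ is bounded, and it
is at most $e^{Cd^2}$. So the proof of Lemma~\ref{lem:dom} gives (\ref{eq:dom})
with a larger $\kappa$. In Lemma~\ref{lem:defect} we replace $\chi$ by
$\chi\mu^{(\Lambda-1)/2}$ and $B$ by $\frac{\Lambda+1}6\scal-V$. Then
(\ref{eq:f0f1}) turns into
\[
f_0(\xi)=-\tfrac\Lambda6\ric_x(\xi,\xi)+\OO(|\xi|^3),\qquad
f_1(0)=\Big(\tfrac{\Lambda+1}6+\tfrac{\Lambda-1}6\Big)\scal(x).
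\]
Again $\sum_i\partial_i^2f_0(0)+f_1(0)=0$.
\end{proof}

\section{The leading error term}

In this section $M$ is closed, except in Example~\ref{ex:H3}. We work in an
orthonormal frame and sum over repeated indices. We write $R_{ij}$ for the Ricci
tensor, $\Box=\nabla_i\nabla_i$, $F_{ij}=[\nabla_i,\nabla_j]$ for the curvature of
$E$, and $J_i=\nabla_jF_{ji}$. Norms of curvature tensors are square sums over all
components. Define
\begin{multline}\label{eq:L}
\LL u:=-\frac13\nabla_i(R_{ij}\nabla_ju)-\frac13J_i\nabla_iu\\
+\Big(\frac16\Box V-\frac14F_{ij}F_{ij}-\frac4{45}\Box\,\scal
+\frac4{45}|\ric|^2-\frac1{30}|\Rm|^2\Big)u .
\end{multline}
The $J_i$ are skew and $\nabla_iJ_i=0$. Therefore $\LL$ is formally self-adjoint.

\begin{lem}\label{lem:L}
For $h\le T$ we have $\|W_hu-P_hu-h^2\LL u\|_{C^0}\le Ch^3\|u\|_{C^6}$.
\end{lem}

\begin{proof}
In the notation of Lemma~\ref{lem:defect}, $W_hu(x)$ equals
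$\int g_h\,\chi\,e^{hA}\mu\,u\,d\xi$ up to an exponentially small term. Write
$S=\scal$. At the point $x$ we have the Taylor expansions
$u\sim\sum_l\frac1{l!}\nabla^l_{\xi,\dots,\xi}u$ and
$A=B+\frac12\nabla_\xi B+\frac16\nabla^2_{\xi,\xi}B+\dots$, and by \cite{Gr}
\begin{multline*}
\mu=1-\tfrac16R_{ij}\xi_i\xi_j-\tfrac1{12}\nabla_kR_{ij}\,\xi_i\xi_j\xi_k\\
+\big(\tfrac1{72}R_{ij}R_{kl}-\tfrac1{40}\nabla_k\nabla_lR_{ij}
-\tfrac1{180}R_{iajb}R_{kalb}\big)\xi_i\xi_j\xi_k\xi_l+\dots .
\end{multline*}
The odd moments of $g_h$ vanish. The second and fourth moments are
$2h\delta_{ij}$ and
$4h^2(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$.
Hence $W_hu=u-hHu+h^2(I_1+I_2+I_3+I_4)+\OO(h^3\|u\|_{C^6})$ with the following
terms, in which $Xu:=\nabla_i(R_{ij}\nabla_ju)$.

The quartic term of $u$ gives
\begin{align*}
I_1&=\tfrac16\big(\nabla_i\nabla_i\nabla_j\nabla_j+\nabla_i\nabla_j\nabla_i\nabla_j
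+\nabla_i\nabla_j\nabla_j\nabla_i\big)u\\
&=\tfrac12\Box^2u+\tfrac13Xu-\tfrac13J_i\nabla_iu-\tfrac14F_{ij}F_{ij}u .
\end{align*}
Here we used the commutation rules
\begin{gather*}
\nabla_j\nabla_i\nabla_ju=\nabla_i\Box u+R_{ij}\nabla_ju+F_{ji}\nabla_ju,\qquad
\nabla_j\nabla_j\nabla_iu=\nabla_j\nabla_i\nabla_ju+F_{ji}\nabla_ju+J_iu,\\
\nabla_i(F_{ji}\nabla_ju)=-J_j\nabla_ju-\tfrac12F_{ij}F_{ij}u .
\end{gather*}
The quadratic and cubic terms of $\mu$ give $I_2$, its quartic term gives $I_3$,
and the terms containing $A$ give $I_4$. Using
$\nabla_iR_{ij}=\frac12\nabla_jS$ and $R_{iajb}R_{jaib}=\frac12|\Rm|^2$ we find
\begin{align*}
I_2&=-\tfrac13S\,\Box u-\tfrac23Xu-\tfrac13\nabla_iS\,\nabla_iu,\\
I_3&=\big(\tfrac1{18}S^2-\tfrac15\Box S+\tfrac4{45}|\ric|^2-\tfrac1{30}|\Rm|^2\big)u,\\
I_4&=B\big(\Box u-\tfrac13Su\big)+\nabla_iB\,\nabla_iu
+\big(\tfrac13\Box B+\tfrac12B^2\big)u .
\end{align*}
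On the other hand $P_hu=u-hHu+\frac12h^2H^2u+\OO(h^3\|u\|_{C^6})$, where
\[
\tfrac12H^2u=\tfrac12\Box^2u-V\Box u-\nabla_iV\,\nabla_iu-\tfrac12(\Box V)u+\tfrac12V^2u .
\]
Inserting $B=\frac13S-V$ yields $I_1+I_2+I_3+I_4-\frac12H^2u=\LL u$.
\end{proof}

For a partition of length $t$ let $m_j=\sigma_j-t_j/2$ be the midpoints of its
intervals. We denote by $e_\T$ the smooth kernel of
\[
\EE_\T:=\sum_{j=1}^rt_j^2\,P_{m_j}\,\LL\,P_{t-m_j}.
\]

\begin{thm}\label{thm:leading}
Let $M$ be closed and $0<T_0\le T$. For all partitions of length $t\in[T_0,T]$
\[
\sup_{M\times M}|k_\T-k_t-e_\T|\le C\,|\T|\,Q(\T),
\]
where $C$ also depends on $T_0$. In particular, for $r$ equal steps
\[
W_\T=e^{-tH}+\frac tr\int_0^te^{-sH}\LL\,e^{-(t-s)H}\,ds+\OO(r^{-2})
\]
in the sense of uniform convergence of the kernels.
\end{thm}

\begin{proof}
Put $Y_\T:=W_\T-P_t-\EE_\T$. First let $t\le T$ be arbitrary and $u$ smooth. By the
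Sobolev embedding theorem there is a $q$ with
$\|P_su\|_{C^6}\le C\|u\|_{C^q}$ for $s\le T$. Telescoping once and using
Lemma~\ref{lem:L} we get, in the supremum norm,
\[
(W_\T-P_t)u=\sum_jt_j^2\,W_{t_1}\cdots W_{t_{j-1}}\,\LL P_{t-\sigma_j}u
+\OO\Big(\sum_jt_j^3\,\|u\|_{C^q}\Big).
\]
By Corollary~\ref{cor:norm} we may replace $W_{t_1}\cdots W_{t_{j-1}}$ by
$P_{\sigma_{j-1}}$. After that we may replace $\sigma_{j-1}$ and $\sigma_j$ by
$m_j$. Each replacement changes the $j$-th term by
$\OO(t_j^2|\T|\,\|u\|_{C^q})$. Thus
\begin{equation}\label{eq:smoothdata}
\|Y_\T u\|_{C^0}\le C\,|\T|\,Q(\T)\,\|u\|_{C^q}.
\end{equation}
The same holds for the adjoint $Y_\T^*$, because it is the operator $Y$ of the
reversed partition.

Now let $t\ge T_0$. If $|\T|>T_0/3$ there is nothing to prove, since all three
kernels are bounded. Otherwise we split $\T$ into two parts $\T_1,\T_2$ of lengths
$a,b\ge t/3$. Then
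\[
Y_\T=Y_{\T_1}P_b+P_aY_{\T_2}+(W_{\T_1}-P_a)(W_{\T_2}-P_b).
\]
The kernels of the first two terms are $\OO(|\T|Q(\T))$, by
(\ref{eq:smoothdata}) applied to the heat kernels $k_b$ and $k_a$. By
Corollary~\ref{cor:norm} the kernel of the last term is $\OO(Q(\T)^2)$, and
$Q(\T)\le T|\T|$. For equal steps, $\EE_\T$ is $t/r$ times a Riemann sum for the
stated integral, whose integrand has a kernel depending smoothly on $s\in[0,t]$.
\end{proof}

\begin{cor}\label{cor:lower}
Let $M$ be closed, let $t>0$, and suppose $\LL\ne0$. Then there are a smooth
section $u$ and constants $c,C>0$ such that all sufficiently fine partitions of
length $t$ satisfy
\[
c\,Q(\T)\le\|W_\T u-e^{-tH}u\|_{L^1},\qquad
c\,Q(\T)\le\sup_{M\times M}|k_\T-k_t|\le C\,Q(\T).
\]
We have $\LL\neq0$ whenever $M$ is not Ricci flat. For $H=\Delta+V$ we have $\LL=0$
if and only if $M$ is flat and $V$ is constant.
\end{cor}

\begin{proof}
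The eigensections of $H$ span a dense subspace of $C^\infty(M,E)$. So there are
eigensections $u,u'$, with eigenvalues $\lambda,\lambda'$, such that
$(\LL u,u')\ne0$. By Theorem~\ref{thm:leading},
\[
\big((W_\T-P_t)u,u'\big)=(\LL u,u')\sum_jt_j^2\,e^{-m_j\lambda'-(t-m_j)\lambda}
+\OO\big(|\T|\,Q(\T)\big).
\]
The sum is at least $e^{-t\max(\lambda,\lambda')}Q(\T)$. This gives the lower
bounds, and the upper bound is Corollary~\ref{cor:norm}. The principal part of
$\LL$ vanishes only if $\ric=0$. If moreover $H=\Delta+V$, then $\LL=0$ means
$5\,\Box V=|\Rm|^2$. Integration over $M$ shows $\Rm=0$, and then $V$ is constant.
The converse is clear.
\end{proof}

Since $Q(\T)\ge t^2/r$, no choice of $r$ time steps achieves a better order than
$1/r$ when $\LL\ne0$. We now show that the dependence on $t$ and $d$ in
Theorem~\ref{thm:main} is sharp as well.

\begin{exm}
Let $H=\Delta$ on the unit sphere $S^3$. Here $|\ric|^2=|\Rm|^2=12$, so
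$\LL1=\frac23$. By symmetry $W_h1$ is constant, and it equals
$1+\frac23h^2+\OO(h^3)$. Hence for partitions of mesh $\le1$ and of any length
\[
W_\T1=\exp\Big(\big(\tfrac23+\OO(|\T|)\big)\,Q(\T)\Big),\qquad\text{while }P_t1=1 .
\]
Letting $t\to\infty$ we see that the summand $1$ in $\eta$ cannot be omitted.
\end{exm}

\begin{exm}\label{ex:H3}
Let $H=\Delta$ on hyperbolic $3$-space. Then $w_h=e^{-2h}g_h$ and
$p_h=e^{-h}g_h\,d/\sinh d$. The spherical transform
$\hat f(\omega)=\frac{4\pi}\omega\int_0^\infty f(\varrho)\sinh\varrho\,
\sin(\omega\varrho)\,d\varrho$ turns $*$ into multiplication. Gaussian integration
gives
\[
\hat p_h(\omega)=e^{-h(1+\omega^2)},\qquad
\hat w_h(\omega)=\hat p_h(\omega)\,\frac{\sin2h\omega}{2h\omega}.
\]
Let $Y$ be a sum of independent random variables, the $j$-th being uniform on
$[-2t_j,2t_j]$. Then $\hat k_\T=\hat p_t\cdot\Exp e^{i\omega Y}$. So
$k_\T(\varrho)\sinh\varrho$ is the convolution of the odd function
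$p_t(\varrho)\sinh\varrho$ with the law of $Y$. This is the exact formula
\[
\frac{k_\T(x,y)}{p_t(x,y)}=\Exp\Big[e^{-Y^2/4t}
\Big(\cosh\frac{dY}{2t}-\frac Yd\sinh\frac{dY}{2t}\Big)\Big].
\]
We have $|Y|\le2t$ and $\Exp Y^2=\frac43Q(\T)$. For $x=y$ and $t\le1$ it follows
that
\[
1-k_\T/p_t\ge\Exp\big[1-e^{-Y^2/4t}\big]\ge c\,Q(\T)/t .
\]
So the summand $1/t$ is needed. Next fix $0<d\le r$, take $r$ equal steps and let
$t\to0$. Then $\eta\to d^2/r$ and
\[
\frac{k_\T}{p_t}\longrightarrow\Big(\frac{\sinh(d/r)}{d/r}\Big)^r\ge e^{d^2/7r}.
\]
Thus the summand $d^2/t^2$ and the exponential are needed too.
\end{exm}

\section{Manifolds of unbounded geometry}

We return to the general assumption of Section~\ref{sec:heat}. Besides $w_h$ we
consider the kernel with $\Lambda=-1$ and without cut-off,
\[
w^\circ_h:=\mu^{-1}g_h\,\tau_h^0\,\exp\Big(-\int_0^h\tau_s^h\,V(\gamma(s))\,\tau_h^s\,ds\Big),
\]
extended by zero to pairs of cut points. The corresponding operator $W^\circ_\T$
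is the path integral without scalar curvature term in which each vertex is
integrated against Lebesgue measure in normal coordinates about the preceding
one.

\begin{thm}\label{thm:complete}
Let $M$ be complete and let $V$ be bounded below. Let $\T_n$ be partitions whose
meshes tend to $0$ and whose lengths tend to $t>0$.
\begin{enumerate}
\item[a)] If $u\in L^2\cap L^\infty$, or if $u$ is continuous and vanishes at
infinity, then $W^\circ_{\T_n}u\to e^{-tH}u$ locally uniformly.
\item[b)] Suppose that the Ricci curvature and $V-\frac13\scal$ are bounded below.
Then $k_{\T_n}\to k_t$ locally uniformly on $M\times M$, and
$W_{\T_n}u\to e^{-tH}u$ locally uniformly for all $u\in L^\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
In case a) we drop the superscript $\circ$. Substituting $y=\exp_x\xi$, and using
Bishop's volume bound in case b), we have
$|w_h(x,y)|\,dy\le e^{Ch+C|\xi|^2}g_h\,d\xi$. So for small $h$ and fixed $\rho>0$
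\begin{equation}\label{eq:mass}
\int_M|w_h(x,y)|\,dy\le e^{Ch},\qquad
\int_{d(x,y)\ge\rho}|w_h(x,y)|\,dy\le C_\rho h^2,
\end{equation}
uniformly in $x$. By (\ref{eq:sym}) and the Schur test, $W_h$ has norm at most
$e^{Ch}$ on $L^2$ and on $L^\infty$.

\emph{Step 1: Convergence in $L^2$.}
This is a variant of Chernoff's theorem \cite{Ch}. For $f\in C_c^\infty(M,E)$ we
have $\|W_hf-f+hHf\|_{L^2}=\OO(h^2)$. Indeed, the part of the kernel with
$d\ge\rho$ has operator norm $\OO(h^2)$ by (\ref{eq:mass}). For small $\rho$ the
other part only involves a compact set, where Taylor expansion in normal
coordinates applies.

Let $u$ lie in the domain of $H^2$ and let $\varepsilon>0$. The curve
$s\mapsto P_su$ is $C^1$ for the graph norm of $H$, and $C_c^\infty$ is a core.
Hence there is a polynomial $s\mapsto u_s$ with coefficients in $C_c^\infty$ such
that $\|u_s-P_su\|\le\varepsilon$ and $\|\dot u_s+Hu_s\|\le\varepsilon$ on
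$[0,2t]$. Then $\|W_hu_s-u_{s+h}\|\le\varepsilon h+\OO(h^2)$. Telescoping gives
$\limsup_n\|W_{\T_n}u-P_tu\|\le C\varepsilon$. By density $W_{\T_n}\to P_t$
strongly on $L^2$, and so uniformly on compact subsets of $L^2$.

\emph{Step 2: The first moments of the motion.}
Let $A\subset M$ be compact and let $\Omega\supset A$ be open and relatively
compact. As in \cite{Wu} we compare with a closed manifold. Doubling a large smooth
domain, we obtain a closed manifold $\hat M$ with an operator $\hat H$ such that
all data agree with those of $M$ near $\bar\Omega$. Let $\hat w_h$ be the kernel
$w_h^{-1}$ of Section~\ref{sec:other} on $\hat M$ in case a), and the kernel $w_h$
on $\hat M$ in case b). It satisfies (\ref{eq:mass}). For small $\rho$ we have
$\hat w_h(x,y)=w_h(x,y)$ whenever $x\in\Omega$ and $d(x,y)<\rho$. Put
$\phi_{\delta,x}(z):=\hat k_\delta(x,z)$ for $z\in\Omega$ and
$\phi_{\delta,x}(z):=0$ otherwise.

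We claim that for partitions $\Sp_n$ with mesh tending to $0$ and length tending to
$\delta\in(0,1]$,
\begin{equation}\label{eq:start}
\limsup_{n\to\infty}\ \sup_{x\in A}\int_M|k_{\Sp_n}(x,z)-\phi_{\delta,x}(z)|\,dz
\le\varepsilon(\delta),
\end{equation}
where $\varepsilon(\delta)\to0$ as $\delta\to0$. Call an edge \emph{bad} if it has
length $\ge\rho$ or ends outside $\Omega$. Polygons starting at $x$ without bad
edges contribute equally on $M$ and on $\hat M$. We sort the other polygons, on
either manifold, by their first bad edge. By (\ref{eq:mass}) all later edges
together contribute a bounded factor. If the first bad edge has length $\ge\rho$,
the total contribution is $\OO(Q(\Sp_n))$, again by (\ref{eq:mass}). If it is
shorter, then the polygon up to its end can be regarded as a polygon in $\hat M$.
By (\ref{eq:dom}) on $\hat M$, the total contribution is then at most $C$ times the
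probability that the diffusion with transition density $\hat p$, started at $x$,
leaves $\Omega$ before time $2\delta$. This probability tends to $0$ with $\delta$,
uniformly for $x\in A$. Now (\ref{eq:start}) follows from
Corollary~\ref{cor:norm} and Theorem~\ref{thm:Lambda} on $\hat M$.

\emph{Step 3: Proof of a).}
By uniform approximation we may assume $u\in L^2\cap L^\infty$. Split $\T_n$ into
an initial part $\Sp_n$, with length tending to $\delta$, and the rest $\T_n'$. By
(\ref{eq:start}), $W_{\T_n}u(x)$ differs from
$\int\phi_{\delta,x}\,W_{\T_n'}u$ by at most $C\varepsilon(\delta)+\mathrm o(1)$. By
Step~1 this integral converges to $\int\phi_{\delta,x}\,P_{t-\delta}u$. As
$\delta\to0$ the latter tends to $P_tu(x)$, because $P_su(z)$ is continuous in
$(s,z)$ for $s>0$. Everything is uniform in $x\in A$.

\emph{Step 4: Proof of b).}
Here (\ref{eq:dom}) holds on $M$. Each $p_s(z,\cdot)$ is a positive solution of the
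heat equation of mass at most $1$. So the local Harnack inequality bounds it on
$\Omega$, uniformly in $z\in M$ and $s\in[t/4,4t]$. Consequently $|k_{\T'}(z,z')|$
is uniformly bounded if $z$ or $z'$ lies in $\Omega$ and $\T'$ is fine with length
in $[t/2,2t]$.

Split off a part of length tending to $\delta$ at each end of $\T_n$, and call the
middle part $\T_n'$. We apply (\ref{eq:start}) to the first part and then, by
(\ref{eq:sym}), to the last. For $x,y\in A$ this gives
\[
\Big|k_{\T_n}(x,y)-\iint\phi_{\delta,x}(z)\,k_{\T_n'}(z,z')\,
\phi_{\delta,y}(z')^*\,dz\,dz'\Big|\le C\varepsilon(\delta)+\mathrm o(1).
\]
For fixed $\delta$ the sections $\phi_{\delta,y}^*\zeta$, with $y\in A$ and
$|\zeta|=1$, form a compact subset of $L^2$. By Step~1 we may therefore replace
$k_{\T'_n}$ by $k_{t-2\delta}$ in the limit. Letting $\delta\to0$ proves the
convergence of the kernels.

Under a lower Ricci bound $\int p_s(x,y)\,dy=1$. By Dini's theorem the mass of
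$p_s(x,\cdot)$ outside a large ball is thus small, uniformly for $x\in A$ and
$s\in[t/2,2t]$. Together with (\ref{eq:HSU}) and (\ref{eq:dom}) this gives the
assertion for $u\in L^\infty$.
\end{proof}

Neither curvature hypothesis in b) can be omitted. In both of the following
examples $H$ is scalar, $V$ is bounded below, and $W_\T1\equiv\infty$.

\begin{exm}
Let $\beta:\R\to[0,1]$ be smooth, supported in $[-1,1]$ and equal to $1$ on
$[-\frac12,\frac12]$. Give $\R^2$ the metric $d\varrho^2+f(\varrho)^2d\varphi^2$,
where
\[
f(0)=0,\qquad f'(0)=1,\qquad
f''(\varrho)=-\sum_{n\ge1}4^n\beta\big(100^n(\varrho-n)\big),
\]
and let $H=\Delta$. Then $\frac12\le f'\le1$, so the metric is complete and
comparable to the Euclidean one. The curvature is nonnegative, and
$\scal\ge4^n/n$ where $|\varrho-n|\le100^{-n}/2$. Take a ball of radius
$100^{-n}/8$ about a point with $\varrho=n$. If $r\ge2$, the polygons whose vertices
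$x_1,\dots,x_r$ lie in this ball contribute at least
$\exp\big((t-t_1)4^n/3n-C_{x,\T}\,n^2\big)$ to $W_\T1(x)$. This is unbounded in $n$.
\end{exm}

\begin{exm}
Give $\R\times S^1\times S^2$ the complete metric
$ds^2+e^{2s^4}d\varphi^2+e^{-2s^2}g_{S^2}$. Its scalar curvature is $2e^{2s^2}$ plus
a polynomial in $s$, hence bounded below. For $V=\frac13\scal$ we have $w_h=g_h$
almost everywhere. The distance from $x$ to a point with first coordinate $s$ is at
most $|s|+C_x$, and the volume density is $e^{s^4-2s^2}$. So $W_h1\equiv\infty$ for
every $h>0$.
\end{exm}

\appendix

\section{Integration by parts against a Gaussian}

Here $g_s(\xi)=(4\pi s)^{-m/2}e^{-|\xi|^2/4s}$ on $\R^m$.

\begin{lem}\label{lem:gauss}
Let $f_0,f_1$ be smooth matrix valued functions on $\R^m$, supported in
$\{|\xi|\le r_0\}$, such that
\[
f_0(0)=0,\qquad df_0(0)=0,\qquad\sum_i\partial_i^2f_0(0)+f_1(0)=0 .
\]
Then for all $s>0$ and all smooth vector valued functions $u$ on
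$\{|\xi|<2r_0\}$
\[
\Big|\int g_s\,(s^{-1}f_0+f_1)\,u\,d\xi\Big|\le
Cs\int_{|\xi|<2r_0}g_s\,\big(|u|+|\partial u|+|\partial^2u|\big)\,d\xi .
\]
The constant depends only on $m$, $r_0$ and the $C^4$-norms of $f_0$ and $f_1$.
\end{lem}

\begin{proof}
After multiplication by a fixed cut-off function we may assume that $u$ has compact
support. A smooth function $f$ with $f(0)=0$ can be written as
$f=\sum_i\xi_if^i$ with $f^i(\xi)=\int_0^1(\partial_if)(\lambda\xi)\,d\lambda$.
Since $\xi_ig_s=-2s\,\partial_ig_s$, we have
\begin{equation}\label{eq:ibp}
\int g_s\,fu\,d\xi=2s\sum_i\int g_s\,\big((\partial_if^i)\,u+f^i\,\partial_iu\big)\,d\xi .
\end{equation}
Applying this to $f_0$ gives
\[
\int g_s\,(s^{-1}f_0+f_1)\,u\,d\xi=
\int g_s\Big(\Big(f_1+2\sum_i\partial_if_0^i\Big)u+2\sum_if_0^i\,\partial_iu\Big)d\xi .
\]
Now $f_0^i(0)=\partial_if_0(0)$ and $2\,\partial_if_0^i(0)=\partial_i^2f_0(0)$. So
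all coefficients on the right vanish at the origin, and a second application of
(\ref{eq:ibp}) proves the lemma.
\end{proof}

\end{document}
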